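# Modular symbols, Burnside groups and congruence of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer studied weak, ordinary and strong $f$-congruence of 3-manifolds and found necessary conditions for each. For every large prime $p$, we show that a closed 3-manifold is weakly $p$-congruent to $S^3$ if and only if its $p$th Burnside group is trivial. On this class we construct an invariant of strong $p$-congruence with values in modular symbols. It separates infinitely many homology spheres that satisfy Gilmer's quantum condition for every modular category. Consequently, strong $f$-congruence is strictly finer than $f$-congruence whenever $f$ has a large prime factor.

## 1. Introduction

Three-manifolds are connected and oriented, and diffeomorphisms preserve orientation. A surgery replacing the meridian $\mu$ of a knot by $n\mu+\ell\lambda$ is

- *weak type-$f$* if $f\mid\ell$;
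- *type-$f$* if also $n\equiv\pm1\pmod f$;
- *strong type-$f$* if also $n\equiv\pm1\pmod \ell$.

These generate *weak $f$-congruence*, *$f$-congruence* and *strong $f$-congruence* of closed 3-manifolds. The last is Lackenby's congruence modulo $f$ [La, G1].

### Previous results

Gilmer [G1, Theorem 3.1], extending Lackenby, proved the following. If the twist of a modular category $\mathcal C$ has order dividing $f$, then strong $f$-congruence preserves the quantum invariant $\tau_{\mathcal C}$ up to phase. He deduced finite lists of the possible moduli of strong congruences among $S^3$, $\pm\Sigma(2,3,5)$ and $\pm\Sigma(2,3,7)$.

Weak $f$-congruence preserves the Burnside group $B_f(M)=\pi_1(M)/\pi_1(M)^f$ [DP; G1, Proposition 2.8]. Further obstructions to weak congruence appear in [G1, G2, G3].

None of these separates strong from ordinary congruence. By the congruence subgroup theorems of Ng–Schauenburg and Dong–Lin–Ng [NS, DLN], ordinary $f$-congruence already preserves each such $\tau_{\mathcal C}$ up to a root of unity. In [G2], Gilmer records that strong $f$-congruence is not known to be strictly finer than $f$-congruence, though this seems likely. I know of no later solution for any $f$.

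### New results

Let $\mathcal M_p$ be the set of closed 3-manifolds with $B_p(M)=1$. In §2 we define a $\mathbb Q$-vector space $A_p$ of modular symbols, and a symbol $\{a,b\}_T\in A_p$ for slopes $a,b$ on a co-oriented torus $T\subset M$.

There is a universal constant $p_0$ such that the following hold for every prime $p\ge p_0$.

**Theorem A.** *A closed 3-manifold $M$ is weakly $p$-congruent to $S^3$ if and only if $B_p(M)=1$.*

**Theorem B.** *There is a unique function $I_p:\mathcal M_p\to A_p$ with $I_p(S^3)=0$ such that, for every weak type-$p$ surgery $E(s)\to E(s')$ in $\mathcal M_p$ with knot exterior $E$,*
$$I_p(E(s'))-I_p(E(s))=\{s,s'\}_{\partial E}.\tag{1}$$
*It is additive under connected sum and invariant under strong $p$-congruence.*

**Corollary C.** *Let $p\mid f$. There are infinitely many hyperbolic integral homology spheres, all $f$-congruent to $S^3$, no two of which are strongly $f$-congruent. They can be chosen to have the same $\tau_{\mathcal C}$ as $S^3$, up to phase, for every modular category whose twist has order dividing $f$.*

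This settles Gilmer's question for a set of moduli of density one. We also obtain a finiteness theorem of the same kind as his lists, in a setting where the ordinary congruences exist.

**Corollary D.** *Let $L_1,\dots,L_k$ be distinct oriented lens spaces, other than $S^3$ and $S^1\times S^2$. For all sufficiently large primes $p$, the elements $I_p(L_i)$ are linearly independent.*

For example, $L(3,1)$ and its mirror image are $p$-congruent for every prime $p\neq3$, but strongly $p$-congruent for only finitely many primes.

The constant $p_0$ is not made explicit, and we claim nothing for smaller primes.

The proof uses the solution of the Burnside problem to show that every hyperbolic manifold in $\mathcal M_p$ has a weak surgery lowering its volume by a definite amount. We define $I_p$ explicitly on graph manifolds and extend it by induction on volume, in the manner of Newman's diamond lemma. Geometrization is used throughout.

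## 2. The symbol of a torus

Let $p\ge7$ be prime, and let $\Gamma\subset SL_2(\mathbb Z)$ consist of the matrices that are diagonal modulo $p$. The compact modular curve $X_\Gamma$ is isomorphic to $X_0(p^2)$ and has genus $g>0$.

For $a,b\in\mathbb P^1(\mathbb Q)$, a path from $a$ to $b$ in the upper half-plane defines the modular symbol $\{a,b\}\in H_1(X_\Gamma,\mathrm{cusps};\mathbb Q)$ [Ma]. The map $z\mapsto1/\bar z$ induces an orientation-reversing involution $\iota$ of $X_\Gamma$. Put $\sigma=\{0,\infty\}$, so that $\iota_*\sigma=-\sigma$, and define
$$A_p=H_1(X_\Gamma,\mathrm{cusps};\mathbb Q)\big/\big(\operatorname{im}(1+\iota_*)+\mathbb Q\sigma\big).$$

Both eigenspaces of $\iota_*$ on $H_1(X_\Gamma;\mathbb Q)$ are isotropic, so both have dimension $g$. Since $\partial\sigma\ne0$, the $(-1)$-eigenspace injects into $A_p$.

Let $T$ be a co-oriented torus in an $\mathbb F_p$-homology sphere $M$. It separates $M$ into a left side $Y$ and a right side $Z$. We orient $T$ as $\partial Y$. In (1), the exterior $E$ is the left side.

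By Mayer–Vietoris and duality,
$$H_1(T;\mathbb F_p)\cong H_1(Y;\mathbb F_p)\oplus H_1(Z;\mathbb F_p),$$
and both summands are one-dimensional. The kernels of the two projections are distinct lines, which we call the *left* and *right longitudes*.

Choose an oriented isomorphism $H_1(T;\mathbb Z)\cong\mathbb Z^2$ taking these lines to $\infty$ and $0$ in $\mathbb P^1(\mathbb F_p)$. It is unique up to $\Gamma$. Two slopes $a,b$ on $T$ therefore determine an element $\{a,b\}_T\in A_p$. Write $\Delta(a,b)$ for their geometric intersection number, and $a\equiv b$ if $p\mid\Delta(a,b)$.

The definition gives three rules.

- **(S1)** $\{a,b\}_T+\{b,c\}_T=\{a,c\}_T$.
- **(S2)** $\{a,b\}_T=\{b,a\}_{-T}$, where $-T$ has the opposite co-orientation.
- **(S3)** $\{a,b\}_T=0$ if $\Delta(a,b)=1$ and $a,b$ reduce to the two longitudes.

For (S2), reversing the co-orientation interchanges the two coordinates, which acts by $\iota_*=-1$ on $A_p$. In (S3), the symbol is $\pm\sigma$.

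**Lemma 1.** *If the slope $a$ reduces to the right longitude, then the filling $Y(a)$ is an $\mathbb F_p$-homology sphere, and $B_p(Y(a))$ is a quotient of $B_p(M)$. Every torus in $Y$ has the same longitudes, hence the same symbols, in $Y(a)$ as in $M$. The same statements hold for cutting along a sphere and capping with a ball.*

*Proof.* Attaching $Z$ along $T$ has the same effect on first homology over $\mathbb F_p$ as attaching the solid torus: it kills the right longitude. This proves the homological assertions.

The map $\pi_1(T)\to B_p(Y(a))$ factors through $H_1(Z;\mathbb F_p)$. So the surjection $\pi_1(Y)\to B_p(Y(a))$ extends to $\pi_1(M)$. The case of a sphere is immediate. ∎

**Lemma 2.** *The symbol of a strong type-$p$ surgery is zero.*

*Proof.* For a suitable choice of $\lambda$, the new slope is $\mu'=\mu+\ell\lambda$ with $p\mid\ell$. The transvection fixing $\lambda$ and taking $\mu$ to $\mu'$ is trivial modulo $p$. Hence $\{\lambda,\mu\}_T=\{\lambda,\mu'\}_T$, and (S1) applies. ∎

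## 3. Graph manifolds

We allow connected sums in the term *graph manifold*.

**Proposition 3.** *There is an $A_p$-valued invariant $I$ of graph $\mathbb F_p$-homology spheres, additive under connected sum, with the following properties. Suppose $M=Y\cup_TZ$, where $Y$ and $Z$ are graph manifolds. Let $a,a'$ reduce to the right longitude and $b$ to the left longitude. Then*
$$I(Y(a'))-I(Y(a))=\{a,a'\}_T,\tag{2}$$
$$I(M)=I(Y(a))+I(Z(b))+\{a,b\}_T.\tag{3}$$
*If $Y$ and $Z$ are solid tori with meridians $b$ and $a$, then $I(M)=\{b,a\}_T$.*

*Proof.* Present $M$ by a plumbing forest with vertices of genus zero. Disjoint union of forests represents connected sum.

A vertex $x$ gives a circle bundle over a planar surface $F_x$, with fibre $h_x$. Let $T_x$ bound a fibred neighbourhood of one fibre. Put this neighbourhood on the left, let $m_x$ be its meridian, and set $\beta_x=\{m_x,h_x\}_{T_x}$. An edge $xy$ gives a torus $T_{xy}$ with $x$ on its left. Define
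$$I(M)=\sum_{\text{edges }xy}\{h_x,h_y\}_{T_{xy}}+\sum_x\chi(F_x)\,\beta_x.\tag{4}$$
By (S2), the directions of the edges do not matter.

By Neumann's calculus [Ne, §3], two such forests for the same manifold are related by the moves below and their inverses. The other moves of his calculus for orientable bases involve cycles or positive genus, so they cannot occur for a rational homology sphere.

*Blowing down a vertex of valence two.* Its piece is $T^2\times[0,1]$ and has no vertex term. The two edge terms combine by (S1).

*Blowing down a leaf $z$ adjacent to $x$.* The leaf and its edge contribute $\{m_z,h_z\}+\{h_z,h_x\}=\{m_z,h_x\}$. The solid torus of $z$ becomes a neighbourhood of a regular fibre of $x$, so this equals $\beta_x$. The move raises $\chi(F_x)$ by one, which compensates.

*Deleting an isolated vertex of weight $\pm1$.* Its manifold is $S^3$, the union of two fibre neighbourhoods with meridians $m,m'$. By (S1)–(S3), its term is $2\beta_x=\{m,m'\}=0$.

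*Absorbing a valence-two vertex of weight zero between $x$ and $y$.* Here $h_x=h_y$, so the two edge terms cancel and $\beta_x=\beta_y$. The Euler characteristics add.

*Splitting at a vertex $x$ adjacent to a leaf $z$ of weight zero.* This deletes $x$ and $z$. Here $m_z=h_x$, so the leaf and its edge contribute zero. The fibre $h_x$ bounds a disc, so $\beta_x=0$ by (S3). For each other neighbour $y$, the move replaces the $x$-side of $T_{xy}$ by a solid torus with meridian $h_x$. By Lemma 1, the edge term $\{h_x,h_y\}$ equals $\beta_y$ and the remaining symbols are unchanged. Again $\chi(F_y)$ rises by one.

Thus (4) is an invariant, and it is additive. For a linear chain it telescopes to the stated formula for lens spaces.

Finally, choose plumbings of $Y$ and $Z$, with vertices $y$ and $z$ meeting $T$. Realize the gluing by a chain of valence-two vertices. Then
$$I(M)=I_Y+\{h_y,h_z\}_T+I_Z,$$
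where $I_Y$ and $I_Z$ collect the terms belonging to the two sides. In the same way, using Lemma 1,
$$I(Y(a))=I_Y+\{h_y,a\}_T,\qquad I(Z(b))=\{b,h_z\}_T+I_Z.$$
Now (2) and (3) follow from (S1). ∎

## 4. Volume

“Hyperbolic” means that the interior is complete hyperbolic of finite volume. For a compact 3-manifold $Y$ with empty or toral boundary, let $V(Y)$ be the total volume of the hyperbolic JSJ pieces of its prime summands.

The values of $V$ form a well-ordered set, and $V=0$ exactly for graph manifolds. Dehn filling does not increase $V$, and filling a hyperbolic manifold strictly decreases it [Th, Chapter 6; So].

Fix $\epsilon_0<1$ smaller than the Margulis constant. *Margulis tubes* and *Margulis cusps* are the components of the $\epsilon_0$-thin part. The radius of a Margulis tube tends to infinity, uniformly, as its core length tends to zero.

For a slope $s$ on a flat torus, put $|s|=\mathrm{length}(s)/\sqrt{\mathrm{area}}$. Then
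$$|s|\,|s'|\ge\Delta(s,s').\tag{5}$$
On the boundary of a tube of radius $R$ and core length $l$, the meridian $m$ satisfies
$$|m|^2=2\pi\tanh(R)/l.\tag{6}$$

We use two known theorems. Their constants do not depend on the hyperbolic manifold.

**(F) Filling** [HK; see also FPS]. Given $\epsilon,\eta>0$, there is $N$ with the following property. Filling one or two cusps along slopes with $|s|\ge N$ gives a hyperbolic manifold. The cores form a geodesic link with components of length at most $\epsilon$, and the volume drops by less than $\eta$.

**(D) Drilling** [BB; see also FPS]. Given $N,\eta>0$, there is $\epsilon$ with the following property. Drilling one or two geodesics of length at most $\epsilon$ gives a hyperbolic manifold. Normalized lengths on the boundaries of their Margulis tubes and on the new cusps agree within a factor of $2$. The meridians have $|m|\ge N$ on the new cusps, and the volume increases by less than $\eta$.

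The comparison of lengths in (D) comes from the bilipschitz drilling theorem. The last sentence then follows from (6) and (F).

We also need a volume estimate for short fillings, which may be non-hyperbolic. The argument reverses the drilling argument of Agol and Dunfield in [AST]. Viaggi [Vi] uses a related method for long slopes.

**Lemma 4.** *There is a decreasing positive function $d$ with the following property. If $Y$ is hyperbolic and $s$ is a cusp slope with $|s|\le K$, then $V(Y(s))\le V(Y)-d(K)$.*

*Proof.* We use the following consequence of Perelman's work and Miao's smoothing [AST, §§3–4 of the arXiv version]. Suppose a closed manifold is obtained by isometrically gluing pieces of scalar curvature at least $-6$, and the outward mean curvatures along each glued surface have nonnegative sum. Then its volume is at least its value of $V$.

Consider a horocusp with boundary area $a$, hence volume $a/2$. There is a hyperbolic tube with the same flat boundary and with any prescribed slope as meridian. Its radius $R$ is determined by requiring $2\pi\sinh R$ to be the length of that slope. Its volume is $(a/2)\tanh R$.

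The boundary of the tube has mean curvature $\tanh R+\coth R>2$. The complement of the horocusp has boundary mean curvature $-2$. So replacing horocusps by tubes satisfies the gluing hypothesis.

A Margulis cusp has boundary area at least $\sqrt3\,\epsilon_0^2/2$. On the cusp carrying $s$ we may therefore take $a=\epsilon_0^2/2$. Define
$$2\pi\sinh R_K=K\sqrt a,\qquad d(K)=\tfrac a2(1-\tanh R_K).$$
For arbitrary slopes $\mathbf t$ on the other cusps, we get $V(Y(s,\mathbf t))\le V(Y)-d(K)$.

Finally, $\sup_{\mathbf t}V(Y(s,\mathbf t))=V(Y(s))$. To see this, choose long slopes on boundary tori in hyperbolic pieces of $Y(s)$, and slopes far from the fibre on those in Seifert pieces. The JSJ tori stay incompressible, and the volumes converge by Thurston's Dehn filling theorem. ∎

## 5. A trivial Burnside group forces a short slope

We use the following special case of Coulon–Gruber [CG, Proposition 4.1]. It is essential that $n_0$ depends only on the listed constants.

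**Periodic quotient theorem.** *Given $\delta,D,N$, there is $n_0$ with the following property. Let $G$ act non-elementarily on a $\delta$-hyperbolic length space. Assume that:*

- *$G$ has no involutions;*
- *every elementary subgroup containing a loxodromic element is infinite cyclic;*
- *for any two points at distance at least $D$, at most $N$ elements move both by at most $100\delta$.*

*If $n\ge n_0$ is odd and every elliptic element $g$ satisfies $g^n=1$, then $G/G^n$ is infinite.*

Call a Margulis tube with meridian $m$ *$C$-reducible* if its boundary has a slope $t\ne m$ with $t\equiv m$ and $|t|\le C$. Let $P$ denote a pair of pants.

**Proposition 5.** *There is a universal $C$ such that the following hold for all large primes $p$.*

*(a) Every hyperbolic $M\in\mathcal M_p$ has a $C$-reducible tube.*

*(b) Let $E$ be one-cusped hyperbolic, with $E(s)\in\mathcal M_p$. Then $E$ has a $C$-reducible tube, or a cusp slope $s_0\equiv s$ with $|s_0|\le C$.*

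*(c) Suppose a nonempty family of tori cuts $M\in\mathcal M_p$ into hyperbolic pieces and copies of $P\times S^1$. Then some hyperbolic piece has a $C$-reducible tube.*

*Proof.* Assuming that a conclusion fails, we construct an infinite quotient of exponent $p$. The cone construction follows the idea of [FM].

**Cones.** Let $T=\mathbb R^2/H_1(T;\mathbb Z)$ bound a Margulis cusp, or a Margulis tube of radius $R$. In the second case let the $x$-axis be meridional. On $[0,r_0]\times\mathbb R^2$, consider
$$dr^2+u(r)^2dx^2+w(r)^2dy^2.$$

For $r\le r_0-2$, put $u=w=2e^{-r_0}\sinh r$. For $r\ge r_0-1$, use the original metric. This means $u=w=e^{r-r_0}$ for a cusp, and
$$u=\frac{\sinh(R+r-r_0)}{\sinh R},\qquad w=\frac{\cosh(R+r-r_0)}{\cosh R}$$
for a tube. In between, interpolate with a fixed cutoff function.

On the interpolation interval, all these functions are $C^2$-close to $e^{r-r_0}$ when $r_0$ and $R$ are large. So there are universal $r_0,R_0$ such that the curvature is at most $-1/2$ on $r>0$, for cusps and for tubes with $R\ge R_0$.

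Put $l_0=\pi e^{r_0}$, and increase $R_0$ so that $2\pi\sinh R_0\ge l_0$. Call all Margulis cusps, and all Margulis tubes of radius at least $R_0$, *deep*. Outside the deep components, every essential loop has length at least a universal $\epsilon_1\in(0,1)$.

Suppose $\Lambda\subset H_1(T;\mathbb Z)$ has finite index and all its nonzero vectors have length at least $l_0$. After scaling by $2e^{-r_0}$, the flat torus $\mathbb R^2/\Lambda$ has systole at least $2\pi$, so it is CAT(1). Our metric on the cone over $\mathbb R^2/\Lambda$ is therefore CAT($-1$) near the apex [BH, II.3.14]. The finite group $H_1(T;\mathbb Z)/\Lambda$ acts on this cone, freely away from the apex.

**Lattices.** In each hyperbolic manifold or piece $H$ under consideration, choose

- $\Lambda_T=\mathbb Zm+pH_1(T;\mathbb Z)$ for a deep tube with meridian $m$;
- $\Lambda_T=\mathbb Zs+pH_1(T;\mathbb Z)$ for the cusp in (b);
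- $\Lambda_T=pH_1(T;\mathbb Z)$ for each cusp in (c).

Take $C=2l_0/\epsilon_0$ and $p>l_0/\epsilon_0$. Every nonzero class on $T$ has length at least $\epsilon_0$. Suppose $\Lambda_T$ contains a nonzero vector shorter than $l_0$, and write it as $kt$ with $t$ primitive and $k>0$. Then $k<p$, so $t\in\Lambda_T$. Moreover $|t|\le C$, and $t$ is too short to be the meridian of a deep tube. This is impossible for the third kind of lattice, and gives the desired conclusion for the other two.

We may therefore assume that no $\Lambda_T$ contains such a vector.

**The group.** Let $H^\circ$ be $H$ with its deep components removed. Attach to each boundary torus the quotient of its cone by $H_1(T;\mathbb Z)/\Lambda_T$. The result is a compact orbispace of curvature at most $-1/2$, with fundamental group
$$G_H=\pi_1(H^\circ)/\langle\!\langle\Lambda_T\rangle\!\rangle.$$
By the developability theorem [BH, III.$\mathcal G$.2.15], $G_H$ acts properly and cocompactly on a CAT($-1/2$) space $\mathcal X_H$. The apices have stabilizers $H_1(T;\mathbb Z)/\Lambda_T$, and the action is free elsewhere.

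In (a) and (b), put $G=G_H$ and $\mathcal X=\mathcal X_H$.

In (c), the dual graph of the decomposition is a tree. Its leaves must be hyperbolic pieces. Let $W$ range over the maximal connected unions of pieces $P\times S^1$, and over the tori lying between two hyperbolic pieces.

Every boundary torus of $P\times S^1$ injects in first homology over $\mathbb F_p$. Amalgamating vector spaces along injections over a tree keeps the vertex spaces injective. So $H_1(T;\mathbb F_p)\to H_1(W;\mathbb F_p)$ is injective whenever $W$ meets a hyperbolic piece along $T$.

Let $G$ be the fundamental group of the tree of groups with vertex groups $G_H$ and $H_1(W;\mathbb F_p)$, and edge groups $H_1(T;\mathbb F_p)$. Let $\mathcal X$ be the corresponding tree of copies of the $\mathcal X_H$, glued at apices, with each finite group $H_1(W;\mathbb F_p)$ fixing a gluing point. This space is again CAT($-1/2$), and the action is proper and cocompact.

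In all cases, $G$ is a quotient of the fundamental group of a manifold in $\mathcal M_p$. Thus $G/G^p=1$.

**The contradiction.** The space $\mathcal X$ is $\delta$-hyperbolic for a universal $\delta$. The quotient $\mathcal X/G$ consists of closed oriented 3-dimensional pseudomanifolds joined at points. Hence $H_3(G;\mathbb Q)=H_3(\mathcal X/G;\mathbb Q)\ne0$. So $G$ is not virtually cyclic, and the action is non-elementary.

Point stabilizers have exponent dividing $p$, so $G$ has no involutions. Fixed sets are convex and apices are isolated, so a nontrivial element fixes at most one point. The stabilizer of a loxodromic axis therefore acts on it faithfully, discretely and without reflections. It is infinite cyclic.

Finally, let $x,x'$ be far apart. Within $r_0+1$ of its midpoint, the segment $[x,x']$ contains a point $z$ outside the open cones. The orbit of $z$ is free and $\epsilon_1$-separated, since the metric near $z$ is the original hyperbolic one.

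If $g$ moves both $x$ and $x'$ by at most $100\delta$, then $d(z,gz)\le100\delta$ by convexity. If $d(x,x')$ exceeds a universal $D$, then CAT($-1/2$) comparison also puts $gz$ within $\epsilon_1/4$ of $[x,x']$. Projecting to this segment shows that there are at most $400\delta/\epsilon_1+1$ such elements $g$.

The periodic quotient theorem now applies with universal constants. So $G/G^p$ is infinite for large $p$, a contradiction. ∎

### Choice of constants

Choose the following in order.

1. Choose $\epsilon<\epsilon_0$ so that (D) holds with volume increase less than $d(8C)$.
2. Choose $N$ so that (F) gives cores of length at most $\epsilon$.
3. Choose $\epsilon'\le\epsilon$ so that (D) gives meridians with $|m|\ge N$ and volume increase less than $d(N)$.
4. Choose $p_0\ge7$ so that Proposition 5 holds for $p\ge p_0$, and
$$p_0>16C^2,\qquad p_0\ge CN,\qquad 2\pi C^2/p_0^2\le\epsilon'.$$

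From now on $p\ge p_0$. By (5) and (6), the core of a $C$-reducible tube has length at most $\epsilon'$.

A *descent* of a hyperbolic manifold is a weak type-$p$ surgery on a geodesic of length at most $\epsilon$, along a slope $t$ with $|t|\le4C$ on the boundary of its Margulis tube. Every $C$-reducible tube gives a descent.

A descent strictly lowers $V$. Indeed, drilling adds less than $d(8C)$, and filling removes at least $d(8C)$ by Lemma 4.

## 6. Proof of Theorem A

A *cut system* is a finite family of disjoint spheres and tori. Its *pieces* are obtained by cutting along it and capping all boundary spheres. Its *weight* is the sum of $V$ over the pieces. In a manifold of $\mathcal M_p$, all these surfaces separate.

Call a cut system *fine* if every piece is hyperbolic, a solid torus, or $P\times S^1$. Any compact 3-manifold $Y$ with empty or toral boundary has a fine system of weight $V(Y)$.

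Weak $p$-congruence preserves $B_p$, which gives one implication. For the other, suppose some $M\in\mathcal M_p$ is not weakly $p$-congruent to $S^3$. Choose such an $M$ and a fine system, minimizing first the weight and then the number of pieces $P\times S^1$.

After cutting along the spheres, at least one summand is still a counterexample. So we may assume that the system has no spheres.

Suppose a piece is a solid torus with meridian $m$. There are three possibilities for its neighbour.

- *A solid torus with meridian $h$.* Then $m\not\equiv h$, so there is $m'\equiv m$ with $\Delta(m',h)=1$. A weak type-$p$ surgery gives $S^3$, a contradiction.
- *A hyperbolic piece $H$.* Merge the two pieces and subdivide $H(m)$. This lowers the weight.
- *A copy of $P\times S^1$ with fibre $h$.* By a weak type-$p$ surgery, arrange that $m=h$ or $\Delta(m,h)=1$. The union is then a connected sum of two solid tori, or $T^2\times[0,1]$. Split it in the first case, and absorb it into a neighbour in the second. This removes a piece $P\times S^1$ without changing the weight.

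So no piece is a solid torus. By Proposition 5(a) or (c), some hyperbolic piece has a descent. Performing it and subdividing lowers the weight, a contradiction. ∎

## 7. Proof of Theorem B

Uniqueness follows from Theorem A. Invariance under strong congruence follows from (1) and Lemma 2. It remains to construct an additive function $I=I_p$ satisfying (1).

### Definition

Let $\mathcal T$ be a cut system in $M\in\mathcal M_p$. Co-orient each torus $T\in\mathcal T$. Choose slopes $a_T$ and $b_T$ reducing to its right and left longitudes respectively. Fill the piece on the left along $a_T$, and the piece on the right along $b_T$.

By Lemma 1, each piece $Q$ becomes a manifold $\widehat Q\in\mathcal M_p$. Once $I$ is defined on these manifolds, put
$$J(M,\mathcal T)=\sum_Q I(\widehat Q)+\sum_T\{a_T,b_T\}_T.$$
By (S2), the co-orientations do not matter. For now, $J$ may depend on the slopes.

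Define $I(M)$ by recursion on $V(M)$, making one set of choices for each diffeomorphism type.

- For graph manifolds, use Proposition 3.
- If $M$ is hyperbolic, choose a descent and define $I(M)$ so that (1) holds for it.
- For any other prime $M$, take disjoint copies of its hyperbolic JSJ pieces, and let $\mathcal T$ consist of their boundary tori. Choose slopes and set $I(M)=J(M,\mathcal T)$. Every $\widehat Q$ has smaller $V$ than $M$.
- Extend additively over prime summands.

### The induction

Call a weak type-$p$ surgery in $\mathcal M_p$ *good* if it satisfies (1). By (S1), inverses and composites of good surgeries with the same exterior are good.

Weak type-$p$ surgeries on two disjoint knots form a square. By Lemma 1, opposite sides have equal symbols. This gives the **square rule**: if three sides are good, so is the fourth.

Call a cut system *geometric* if each piece is hyperbolic or a graph manifold. We prove two statements by induction over the well-ordered set of values $v$ of $V$.

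- **E($v$).** Every weak type-$p$ surgery in $\mathcal M_p$ whose exterior has $V\le v$ is good.
- **G($v$).** $J(M,\mathcal T)=I(M)$ for every geometric system of weight at most $v$ and every choice of slopes.

For $v=0$, both follow from Proposition 3. Let $v>0$, and assume both for all smaller values.

**Step 1. Every descent of a hyperbolic $M\in\mathcal M_p$ with $V(M)\le v$ is good.**

Let $(\gamma_1,t_1)$ be the descent used to define $I(M)$, and let $(\gamma_2,t_2)$ be another. If $\gamma_1=\gamma_2$, then $p$ divides $\Delta(t_1,t_2)\le16C^2<p$. So $t_1=t_2$.

Otherwise the geodesics are disjoint. Let $W$ be their common exterior. Then $|t_i|\le8C$ in $W$, and $V(W)<V(M)+d(8C)$. By Lemma 4, $V(W(t_i))<V(M)\le v$.

The manifolds $W(t_i)$ are the exteriors for the two remaining sides of the square. These sides are good by induction, and the square rule applies.

**Step 2. A weak type-$p$ surgery in $\mathcal M_p$ is good if its exterior $E$ is hyperbolic of volume $v$.**

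Consider the slopes $s$ on $\partial E$ in the given class modulo $p$. Each $E(s)$ has $V<v$. Proposition 5(b) gives two cases.

*Case 1: the class contains $s_0$ with $|s_0|\le C$.* By (5), every other $s$ in the class has $|s|\ge p/C\ge N$. By (F) and (D), the surgery $E(s)\to E(s_0)$ is a descent. It is good by Step 1. Hence all surgeries within the class are good.

*Case 2: $E$ has a $C$-reducible tube.* Let it have core $\gamma$, meridian $m$ and short slope $t$. Put $W=E\setminus\gamma$, listing the original cusp first. In $W$ we have
$$|t|\le2C,\qquad |m|\ge N,\qquad V(W)<v+\min\{d(8C),d(N)\}.$$
By Lemma 4, $V(W(\cdot,t))<v$. So each surgery $W(s,t)\to W(s',t)$ is good by induction.

We claim that each surgery $W(s,m)\to W(s,t)$ is also good. If $|s|\le N$ in $W$, its exterior $W(s,\cdot)$ has $V<v$ by Lemma 4, and induction applies.

If $|s|>N$, then (F) shows that $W(s,m)$ is hyperbolic, with the two cores forming a geodesic link whose components have length at most $\epsilon$. By (D), $|t|\le4C$ on the tube about the second core. So the surgery is a descent, and Step 1 applies.

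The square rule now shows that $E(s)=W(s,m)\to W(s',m)=E(s')$ is good.

**Step 3. G($v$) holds.**

Let $\mathcal T$ be geometric of weight at most $v$. We first show that $J(M,\mathcal T)$ does not depend on the slopes.

Changing $a_T$ to $a_T'$ is a weak type-$p$ surgery on one $\widehat Q$. Its exterior is $Q$ with all other boundary tori filled. This exterior either has $V<v$ or is hyperbolic of volume $v$. So the surgery is good, and $I(\widehat Q)$ changes by $\{a_T,a_T'\}_T$. The term $\{a_T,b_T\}_T$ changes by the opposite amount. The same argument applies to $b_T$.

Next, each of the following operations preserves $J$.

1. *Deleting a torus that bounds a solid torus piece, when the other side is filled along its meridian $a$.* The filled solid torus contributes $\{b,a\}_T$, which cancels $\{a,b\}_T$.
2. *Adding a parallel copy of a torus, with the same slopes.* The new lens space cancels the new symbol in the same way.
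3. *Inserting or deleting a sphere or torus with graph pieces on both sides.* This follows from Proposition 3 and Lemma 1.

Using operations 2 and 3, arrange that every torus lies between a hyperbolic piece and a graph piece, and that every graph piece is irreducible.

Suppose first that no piece is a solid torus. Then all pieces are irreducible with incompressible boundary. The spheres therefore cut $M$ into its prime summands and copies of $S^3$. In each summand, our hyperbolic pieces are the hyperbolic JSJ pieces, by uniqueness of the JSJ decomposition. So $J(M,\mathcal T)=I(M)$ by the definition of $I$.

Otherwise, a solid torus piece with meridian $a$ is adjacent to a hyperbolic piece $H$. Choose $a$ as the filling slope there and apply operation 1. We obtain a system $\mathcal T'$ with a piece $Q=H(a)$, where $V(Q)<V(H)\le v$.

Choose a geometric system $\mathcal S$ in $Q$ of weight $V(Q)$, missing the capping balls. In $\widehat Q$, the system $\mathcal S\cup\partial Q$ is geometric of weight less than $v$. Induction and operation 1 give $I(\widehat Q)=J(\widehat Q,\mathcal S)$. Substituting this and using Lemma 1,
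$$J(M,\mathcal T)=J(M,\mathcal T')=J(M,\mathcal T'\cup\mathcal S).$$
The last system is geometric of weight less than $v$, so its value is $I(M)$.

**Step 4. E($v$) holds.**

Let $E$ be any exterior with $V(E)\le v$. Choose a geometric system in $E$ of weight $V(E)$, and add $T=\partial E$. This gives geometric systems in both $E(s)$ and $E(s')$.

By Lemma 1 we may use the same slopes in both. The two sums $J$ then differ only in the term of the surgery solid torus. By Step 3,
$$I(E(s'))-I(E(s))=\{b_T,s'\}_T-\{b_T,s\}_T=\{s,s'\}_T.$$
This completes the induction and proves Theorem B. ∎

## 8. Proofs of the corollaries

### Corollary C

Let $F=12f$, and let $\Gamma(F)$ be the principal congruence subgroup. Let $E$ be the unknot exterior, with coordinates in which its longitude is $\infty$ and its meridian is $0$.

For $g\in\Gamma(F)$, the lens space $L_g=E(g\cdot0)$ is obtained from $S^3$ by one type-$F$ surgery. By (1),
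$$I_p(L_g)=\{0,g\cdot0\}.$$

The map $g\mapsto\{0,g\cdot0\}$ is a surjective homomorphism $\Gamma\to H_1(X_\Gamma;\mathbb Z)$ [Ma]. The subgroup $\Gamma(F)$ has finite index in $\Gamma$, and $H_1(X_\Gamma;\mathbb Q)$ has nonzero image in $A_p$. So some $g\in\Gamma(F)$ has $I_p(L_g)\ne0$. The values $I_p(L_{g^n})=nI_p(L_g)$ are then all distinct.

We now modify these lens spaces by strong type-$F$ surgeries, which preserve $I_p$. Each is obtained from the genus-two splitting of $S^3$ by regluing with a map that is trivial on homology modulo $F$.

By Mennicke [Me], the level-$F$ subgroup of $Sp_4(\mathbb Z)$ is generated by $F$th powers of transvections. So composing with $F$th powers of Dehn twists makes the regluing map trivial on integral homology. Each such power is a strong type-$F$ surgery, and the result is an integral homology sphere.

This homology sphere contains a hyperbolic knot [My]. For large $k$, surgery on it with coefficient $1/(kF)$ gives a hyperbolic homology sphere.

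The resulting manifolds are all $F$-congruent, hence $f$-congruent, to $S^3$. They have distinct values of $I_p$. So no two are strongly $p$-congruent, and therefore no two are strongly $f$-congruent.

Finally, let the twist of $\mathcal C$ have order dividing $f$. As in [G1], a phase is a power of $\kappa_{\mathcal C}=\zeta_{\mathcal C}^3$. Dividing the twist matrix by $\zeta_{\mathcal C}$ makes the torus representation linear, and its kernel contains $\Gamma(12f)$ [DLN, Theorem II].

A word in the standard generators representing an element of $\Gamma(3)$ has twist exponent sum divisible by $3$. So $\Gamma(F)$ acts by phases in the TQFT. Every type-$F$ surgery is a regluing by an element of $\Gamma(F)$, and therefore preserves $\tau_{\mathcal C}$ up to phase. ∎

### Corollary D

For a field $k$, let $\Omega(k)$ be the set of ordered pairs of distinct points of $\mathbb P^1(k)$. Let $S,U$ be the standard generators of $PSL_2(\mathbb Z)$, of orders $2$ and $3$. Let $\mathsf M(k)$ be the space of finitely supported functions $\Omega(k)\to\mathbb Q$, modulo the sum of the $S$-invariant and the $U$-invariant ones.

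Manin's presentation [Ma] identifies $\mathsf M(\mathbb F_p)$ with $H_1(X_\Gamma,\mathrm{cusps};\mathbb Q)$. The group $PSL_2(\mathbb Z)$ acts freely on $\Omega(\mathbb Q)$. So the same presentation identifies $\mathsf M(\mathbb Q)$ with a direct sum, over the orbits, of copies of the degree-zero rational divisors on $\mathbb P^1(\mathbb Q)$.

The orbit of $(b,a)$ describes a lens space with a co-oriented Heegaard torus. Let $z_{b,a}$ be the divisor $[a]-[b]$ in the corresponding summand. Elements attached to distinct orbits are linearly independent.

Fix finitely supported representatives. For large $p$, the reduction of $z_{b,a}$ is the modular symbol representing $I_p$ of that lens space, by Proposition 3. The operator $-\iota_*$ corresponds to reversing the co-orientation, and $\pm\sigma$ corresponds to $S^3$.

Applying $1-\iota_*$ to a relation among the $I_p(L_i)$ thus gives a relation among the reductions of finitely many $z_{b,a}$. It suffices to show that these remain independent for large $p$.

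Suppose a linear combination reduces to $z=\phi+\psi$, where $\phi$ is $S$-invariant and $\psi$ is $U$-invariant. Then $\psi-S\psi=z-Sz$. So $\psi$ is constant across all but a bounded number of edges of the Schreier graph of $\Omega(\mathbb F_p)$, and the exceptional edges meet the support of $z$.

These graphs are expanders, by Selberg's theorem [Lu, Chapter 4]. After deleting the exceptional edges, all components but one therefore have bounded size. Transferring a constant from $\psi$ to $\phi$, we may assume that both are supported within a bounded distance of the support of $z$. All these bounds are independent of $p$ and of the coefficients.

Reduction modulo $p$ is injective on any fixed finite subset of $\Omega(\mathbb Q)$ once $p$ is large. So the equation $z=\phi+\psi$ lifts to $\Omega(\mathbb Q)$, with the same invariance properties. Independence in $\mathsf M(\mathbb Q)$ forces the combination to be trivial. ∎

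For the example in §1, let $p\ne3$ and choose $b$ with $b\equiv-1\pmod 3$ and $b\equiv1\pmod p$. The slopes $3/1$ and $3/b$ on the unknot differ by a type-$p$ surgery, and they give $L(3,1)$ with its two orientations.
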